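\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\bd}{\partial_\infty}
\newcommand{\mBM}{m_{\rm BM}}
\newcommand{\wtmBM}{\wt m_{\rm BM}}
\newcommand{\N}{\mathcal N}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\Perp}{\operatorname{Perp}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\ }

\title{A short proof of the equidistribution and counting\\
of common perpendiculars in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, directly from mixing, of the theorem of Parkkonen and Paulin on the equidistribution of the common perpendiculars between two locally convex subsets of a negatively curved orbifold. We then obtain their counting formula, under their hypotheses, for the perpendiculars that meet a fixed bounded open set. This restriction can be removed when one of the subsets has compact boundary, or when the orbifold is geometrically finite and the subsets have finitely many components. A counterexample shows that it cannot be removed in general.
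\end{abstract}

\section{Introduction}

Let $X$ be a Hadamard manifold whose curvature is bounded and at most $-1$, let $\Ga$ be a nonelementary discrete group of isometries of $X$, possibly with torsion, and let $M=\Ga\backslash X$. We write $\delta$ for the critical exponent of $\Ga$. Our standing assumption is that the Bowen-Margulis measure $\mBM$ on $T^1M$ is finite and mixing.

Consider two properly immersed closed locally convex subsets $D^-$ and $D^+$ of $M$, with skinning measures $\sigma^+_{D^-}$ and $\sigma^-_{D^+}$. Let $\Perp(t)$ be the set of common perpendiculars from $D^-$ to $D^+$ of length at most $t$, and $\N(t)$ their number. All counts and sums are taken with multiplicities; the definitions are in Section \ref{sec:geom}. Parkkonen and Paulin \cite[Thm.~1]{PP} state that, when the two skinning measures are finite and nonzero,
\begin{equation}\label{eq:count}
\N(t)\sim\frac{\|\sigma^+_{D^-}\|\,\|\sigma^-_{D^+}\|}{\delta\,\|\mBM\|}\;e^{\delta t}
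\qquad\text{as } t\to+\infty .
\end{equation}
In this generality the statement needs a correction (Proposition \ref{prop:example} below). We prove the following form of it, which has the same hypotheses and the same constant. Fix a relatively compact open subset $U$ of $M$ that meets a closed geodesic, and let $\N^U(t)$ count the elements of $\Perp(t)$ that meet $U$.

\begin{theo}\label{theo:count}
Suppose that $\sigma^+_{D^-}$ and $\sigma^-_{D^+}$ are finite and nonzero.

{\rm (i)} As $t\to+\infty$,
\[
\N^U(t)\sim\frac{\|\sigma^+_{D^-}\|\,\|\sigma^-_{D^+}\|}{\delta\,\|\mBM\|}\;e^{\delta t}.
\]
Hence \eqref{eq:count} holds if and only if the number of elements of $\Perp(t)$ avoiding $U$ is $\mathrm{o}(e^{\delta t})$.

{\rm (ii)} Formula \eqref{eq:count} holds if $D^-$ or $D^+$ has compact boundary. It also holds if $\Ga$ is geometrically finite and $D^-,D^+$ have finitely many components.
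\end{theo}

As in \cite{PP}, the count rests on the joint equidistribution of the initial and terminal vectors $v^-_\alpha,v^+_\alpha$ of the perpendiculars $\alpha$. We prove this result, \cite[Thm.~2]{PP}, and its version in $X$, \cite[Thm.~8]{PP}, in their full generality. The Dirac mass at $z$ is written $\Delta_z$.

\begin{theo}\label{theo:equid}
As $t\to+\infty$, the measures
\[
\lambda_t=\delta\,\|\mBM\|\,e^{-\delta t}\sum_{\alpha\in\Perp(t)}\Delta_{v^-_\alpha}\otimes\Delta_{v^+_\alpha}
\]
on $T^1M\times T^1M$ converge weak-star to $\sigma^+_{D^-}\otimes\sigma^-_{D^+}$.
\end{theo}

The set $U$ cannot be omitted from Theorem \ref{theo:count}~(i), even when $D^-$ and $D^+$ are connected. To our knowledge this has not been observed before.

\begin{prop}\label{prop:example}
There is a hyperbolic surface with finite mixing Bowen-Margulis measure containing a properly embedded geodesic line $D^-=D^+$, with finite nonzero skinning measures, for which $\N(t)=+\infty$ when $t$ is large.
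\end{prop}

The proof in \cite{PP}, extended to equilibrium states in \cite{BPP}, thickens the normal bundles of $D^\pm$ along stable and unstable leaves. It needs an effective construction of perpendiculars from the intersections of these thickenings, and estimates on the masses of balls in the leaves \cite[Lem.~7, 9, 10, 11]{PP}. We use none of this. We compactify $\Ga$ by $\bd X\times\bd X$. A change of variables shows that the terms of a correlation sum extend continuously to this compactification, so that mixing gives the distribution of the elements of $\Ga$. The perpendicular defined by $\ga\in\Ga$ also depends continuously on $\ga$, and Theorem \ref{theo:equid} follows by pushing measures forward. This is all of Section \ref{sec:equid}, and no equidistribution theorem is quoted there. The method is qualitative: we do not treat the error terms obtained in \cite[Thm.~3]{PP} under exponential mixing.

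Several ideas come from earlier work. Counting by mixing is due to Margulis \cite{Mar}. Proposition \ref{prop:orbit} is a local form of Roblin's theorem \cite[Thm.~4.1.1]{Rob}, and Edwards, Lee and Oh \cite{ELO} prove local limit theorems of this kind in higher rank, also by comparing correlations with counting sums. The passage from one length function on $\Ga$ to another, through a correction depending on two boundary points, is used by Roblin \cite[Ch.~5]{Rob} for closed geodesics and by Carvajales \cite{Car}, following Sambarino, for translates of a totally geodesic submanifold. Counting only the geodesics that meet a bounded set, and doing so by a tightness argument, is the approach of Schapira and Tapie \cite{ST2} to closed geodesics. Our proof of tightness combines Sullivan's shadow lemma \cite{Sul} with Vitali's selection procedure.

\section{Geometry, convexity and measures}\label{sec:geom}

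\subsection{Convex subsets and common perpendiculars}

The facts on ${\rm CAT}(-1)$ geometry recalled here are standard, see \cite{Bou,BH}. Fix $o\in X$, and put $\ov X=X\cup\bd X$ and $|\ga|=d(o,\ga o)$. The functions
\[
\beta_z(x,y)=d(x,z)-d(y,z),\qquad (z|z')=\tfrac12\big(d(o,z)+d(o,z')-d(z,z')\big)
\]
extend continuously to $z,z'\in\ov X$, with $(z|z')=+\infty$ exactly when $z=z'\in\bd X$. They satisfy
\begin{equation}\label{eq:gromov}
\beta_z(x,o)=d(o,x)-2(z|x),\qquad (\ga z|\ga o)+(z|\ga^{-1}o)=|\ga| .
\end{equation}
The second identity gives the \emph{convergence property}: if $\ga_no\to\xi\in\bd X$ and $\ga_n^{-1}o\to\eta\in\bd X$, then $\ga_nz\to\xi$ uniformly for $z$ in compact subsets of $\ov X-\{\eta\}$. The geodesics joining two given disjoint compact subsets of $\ov X$ all meet a fixed ball. Each side of a geodesic quadrilateral lies in the $2$-neighbourhood of the other three.

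A vector $v\in T^1X$ is identified with its geodesic line $s\mapsto v(s)$, whose endpoints are $v_-$ and $v_+$. The geodesic flow is $(g^t)$, and $\iota v=-v$.

Let $D\subset X$ be nonempty, closed and convex, with closure $\ov D=D\cup\bd D$ in $\ov X$. For $z\in\ov X-\bd D$, let $P_Dz$ be the point of $D$ that minimises $\beta_z(\cdot,o)$. The map $P_D$ is continuous. Comparison with a right-angled hyperbolic triangle gives
\begin{equation}\label{eq:pyth}
d(x,y)\ge d(x,P_Dx)+d(P_Dx,y)-2\qquad(x\in X,\ y\in D).
\end{equation}
The outer normal bundle $\partial^1_+D$ is the closed set of vectors $v$ with $d(v(s),D)=s$ for all $s\ge0$. The map $v\mapsto v_+$ is a homeomorphism from $\partial^1_+D$ to $\bd X-\bd D$. Its inverse $n_D$ sends $\xi$ to the vector at $P_D\xi$ pointing to $\xi$.

A properly immersed closed locally convex subset $D^\pm$ of $M$ is given by the family of its lifts. This is a family $(D_i)_{i\in I^\pm}$ of nonempty proper closed convex subsets of $X$, indexed by a $\Ga$-set, with $\ga D_i=D_{\ga i}$, which is \emph{locally finite}: a compact set meets $D_i$ for only finitely many $i$. The components of $D^\pm$ correspond to the $\Ga$-orbits in $I^\pm$. (Our $I^\pm$ is the set $I^\pm/_\sim$ of \cite{PP}.)

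If $i\in I^-$, $j\in I^+$ and $\ov{D_i}\cap\ov{D_j}=\emptyset$, there is a unique shortest segment $[p,q]$ from $D_i$ to $D_j$, their common perpendicular, and $p=P_{D_i}q$, $q=P_{D_j}p$. Its length is $\ell_{i,j}$ and its endvectors are $v^-_{i,j},v^+_{i,j}$. A common perpendicular from $D^-$ to $D^+$ is a $\Ga$-orbit of such pairs $(i,j)$, and its multiplicity is the inverse of the order of the stabiliser of $(i,j)$. By the orbit-stabiliser formula, this gives the same counts as \cite[\S3.3]{PP}.

\subsection{Patterson-Sullivan and skinning measures}

Let $(\mu_x)_{x\in X}$ be the Patterson-Sullivan density. These are finite measures whose support is the limit set, with $\ga_*\mu_x=\mu_{\ga x}$ and $d\mu_x(\xi)=e^{-\delta\beta_\xi(x,y)}d\mu_y(\xi)$. Recall that $\delta>0$. Put $\mu=\mu_o$ and $b(v)=\beta_{v_+}(o,v(0))$, so that
\begin{equation}\label{eq:b}
b(g^tv)=b(v)+t,\qquad b(v)+b(\iota v)=2(v_-|v_+).
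\end{equation}
The map $v\mapsto(v_-,v_+,b(v))$ is a homeomorphism from $T^1X$ to $\{(\zeta,\xi):\zeta\ne\xi\}\times\RR$. The Bowen-Margulis measure
\[
d\wtmBM(v)=e^{\delta(b(v)+b(\iota v))}\,d\mu(v_-)\,d\mu(v_+)\,db(v)
\]
is invariant under $\Ga$, $(g^t)$ and $\iota$. The skinning measures \cite{OS,PPskin} of a closed convex set $D$ are
\[
\wt\sigma^+_D=(n_D)_*\big(e^{\delta\beta_\xi(o,P_D\xi)}\,d\mu(\xi)|_{\bd X-\bd D}\big),
\qquad\wt\sigma^-_D=\iota_*\wt\sigma^+_D ,
\]
and $\ga_*\wt\sigma^\pm_D=\wt\sigma^\pm_{\ga D}$. A $\Ga$-invariant Radon measure $\wt m$ on $T^1X$ induces the measure $m$ on $T^1M$ for which $\int\sum_\ga F\circ\ga\,dm=\int F\,d\wt m$ when $F\in C_c(T^1X)$. In this way $\wtmBM$ induces $\mBM$, and $\sum_{i\in I^\mp}\wt\sigma^\pm_{D_i}$ induces $\sigma^\pm_{D^\mp}$.

We record two consequences of the standing assumption. First, $\mu$ has no atom. Otherwise it would have two, so one flow line would have positive measure; it would be periodic, which contradicts mixing. Second, if $V\subset M$ is open and meets a closed geodesic, then
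\begin{equation}\label{eq:rec}
\text{for $\mu$-almost every $\xi$, the image in $M$ of every ray ending at $\xi$ meets $V$.}
\end{equation}
Indeed, the vectors based in some compact set $K\subset V$ have positive measure. By ergodicity, almost every geodesic visits $K$ at arbitrarily large times, and two rays with the same endpoint become arbitrarily close.

\begin{lemm}\label{lem:shadow}
There are $R,c>0$ such that, if $D$ is closed and convex and $d_D=d(o,D)>R$, then the set $S_D=\{v\in\partial^1_+D: d(v(d_D),o)\le R\}$ satisfies $\wt\sigma^+_D(S_D)\ge c\,e^{-\delta d_D}$. Moreover, there is $C>0$ such that
\begin{equation}\label{eq:sullivan}
\card\{\ga\in\Ga:|\ga|\le t\}\le C\,e^{\delta t}\qquad\text{for all } t\in\RR.
\end{equation}
\end{lemm}

\begin{proof}
Choose open sets $V_1,V_2\subset\ov X$ with disjoint closures, and compact sets $A_k\subset V_k\cap\bd X$ with $c=\min_k\mu(A_k)>0$. Choose $R$ so that all geodesics from $V_1$ to $V_2$, or from $\ov X-V_k$ to $A_k$, meet the ball $B(o,R/2)$. By convexity, $\ov D$ misses one of the sets $V_k$. For $\xi\in A_k$, the ray of $n_D(\xi)$ meets $B(o,R/2)$, necessarily at a time within $R/2$ of $d_D$. So $n_D(A_k)\subset S_D$. Since $\beta_\xi(P_D\xi,o)\le\beta_\xi(P_Do,o)\le d_D$, the first claim follows.

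For $R<n\le|\ga|\le n+1$, the sets $\ga S_{\{\ga^{-1}o\}}=\{v\in T^1_oX:d(v(|\ga|),\ga o)\le R\}$ have $\wt\sigma^+_{\{o\}}$-measure at least $c\,e^{-\delta(n+1)}$. They overlap boundedly because $\Ga$ is discrete. Hence there are $\mathrm O(e^{\delta n})$ such $\ga$, which gives \eqref{eq:sullivan}.
\end{proof}

\section{Equidistribution of common perpendiculars}\label{sec:equid}

\subsection{Equidistribution of the elements of $\Ga$}

Let $\ov\Ga=\Ga\sqcup(\bd X\times\bd X)$ be the compact metrisable space in which the points of $\Ga$ are isolated, $\bd X\times\bd X$ has its usual topology, and $\ga_n\to(\xi,\eta)$ means that $\ga_no\to\xi$ and $\ga_n^{-1}o\to\eta$.

\begin{prop}\label{prop:orbit}
As $t\to+\infty$, the measures $\nu_t=\|\mBM\|\,e^{-\delta t}\sum_{\ga\in\Ga}\Delta_{(\ga,\,|\ga|-t)}$ on $\ov\Ga\times\RR$ converge weak-star to $\nu=\mu\otimes\mu\otimes e^{\delta s}ds$.
\end{prop}

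\begin{proof}
By \eqref{eq:sullivan}, the measures $\nu_t$ are uniformly bounded on compact sets. It therefore suffices to show that any limit $\nu'$ along a sequence $t_n\to+\infty$ equals $\nu$. Such a limit gives no mass to the open sets $\{\ga\}\times\RR$, so it is carried by $\bd X\times\bd X\times\RR$.

\step{Step 1: Test functions.}
Fix a continuous function $\rho\ge0$ on $\bd X\times\bd X$ that vanishes near the diagonal, with $\int\rho(\zeta,\xi)\,d\mu(\zeta)=1$ for every $\xi$. For instance, normalise $\max\{0,\operatorname{dist}(\zeta,\xi)-\epsilon\}$, where $2\epsilon$ is less than the diameter of the limit set for some distance on $\bd X$. Given $f^\pm\in C_c(\bd X\times\RR)$, define $F^\pm\in C_c(T^1X)$ by
\[
F^\pm(v)=\rho(v_-,v_+)\,e^{-\delta b(\iota v)}\,f^\pm(v_+,b(v)),
\]
so that $\int F^\pm d\wtmBM=\iint f^\pm(\xi,r)\,e^{\delta r}d\mu(\xi)\,dr$. The function
\[
A(\xi,\eta,s)=\int_\RR f^-(\xi,r)\,f^+(\eta,s-r)\,dr
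\]
thus satisfies $\nu(A)=\int F^-d\wtmBM\int F^+d\wtmBM$. Mixing, applied to the sums of the $\Ga$-translates of $F^-$ and of $F^+\circ\iota$, gives
\begin{equation}\label{eq:mix}
\lim_{t\to+\infty}\|\mBM\|\sum_{\ga\in\Ga}a_\ga(t)=\nu(A),
\quad\text{where}\quad
a_\ga(t)=\int F^-(v)\,F^+(\iota\ga^{-1}g^tv)\,d\wtmBM(v).
\end{equation}

\step{Step 2: A change of variables.}
Put $w=\iota\ga^{-1}g^tv$. We compute $a_\ga(t)$ in the variables
\[
\zeta=v_-,\qquad\zeta'=w_-=\ga^{-1}v_+,\qquad r=b(v).
\]
Let $B=\beta_{v_+}(o,\ga o)$. Then $d\mu(v_+)=e^{-\delta B}d\mu(\zeta')$ and $b(\iota w)=r+t-B$, so that
\[
e^{-\delta b(\iota v)}\,e^{-\delta b(\iota w)}\,d\wtmBM(v)=e^{-\delta t}\,d\mu(\zeta)\,d\mu(\zeta')\,dr .
\]
By \eqref{eq:gromov} we have $B=|\ga|-2(\zeta'|\ga^{-1}o)$. Hence, by \eqref{eq:b},
\[
b(w)=|\ga|-t-r+\varepsilon_\ga,\qquad\text{where}\quad
\varepsilon_\ga=2(\zeta'|\ga^{-1}\zeta)-2(\zeta'|\ga^{-1}o).
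\]
Therefore $a_\ga(t)=e^{-\delta t}A(\ga,|\ga|-t)$, if we extend $A$ to $\Ga\times\RR$ by
\[
A(\ga,s)=\iiint\rho(\zeta,\ga\zeta')\,\rho(\zeta',\ga^{-1}\zeta)\,
f^-(\ga\zeta',r)\,f^+(\ga^{-1}\zeta,s-r+\varepsilon_\ga)\,d\mu(\zeta)\,d\mu(\zeta')\,dr .
\]
The integrand is understood to be $0$ when $\zeta=\ga\zeta'$.

\step{Step 3: Conclusion.}
This integrand is uniformly bounded, continuous in $s$, and zero for $r$ outside a fixed compact interval. Suppose that $\ga_n\to(\xi,\eta)$ and $s_n\to s$. For $\zeta\ne\xi$ and $\zeta'\ne\eta$, hence almost everywhere, the convergence property gives $\ga_n\zeta'\to\xi$, $\ga_n^{-1}\zeta\to\eta$ and $\varepsilon_{\ga_n}\to0$. By dominated convergence and the normalisation of $\rho$, we get $A(\ga_n,s_n)\to A(\xi,\eta,s)$. So $A$ is continuous on $\ov\Ga\times\RR$.

Since $F^\pm$ have compact support, $|\ga|-t$ is bounded on the pairs $(\ga,t)$ with $t\ge0$ and $a_\ga(t)\ne0$. If $\chi\in C_c(\RR)$ equals $1$ on a large enough interval, then \eqref{eq:mix} reads $\nu_t(\chi A)\to\nu(A)$, and $\chi A=A$ on $\bd X\times\bd X\times\RR$. Thus $\nu'(A)=\nu(A)$.

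In particular, $\nu'$ and $\nu$ agree on the functions $\varphi(\xi)\,\psi(\eta)\,(u*u')(s)$ with $\varphi,\psi\in C(\bd X)$ and $u,u'\in C_c(\RR)$. Letting $u'$ run through an approximate identity gives $\nu'=\nu$.
\end{proof}

\subsection{Equidistribution of the endvectors}

Fix $i\in I^-$ and $j\in I^+$. Let $\Omega\subset\ov\Ga$ consist of the elements $\ga$ with $\ov{D_i}\cap\ga\ov{D_j}=\emptyset$ and of the pairs $(\xi,\eta)$ with $\xi\notin\bd D_i$ and $\eta\notin\bd D_j$. Define $\mathbf v:\Omega\to T^1X\times T^1X$ and $\theta:\Omega\to\RR$ by
\begin{align*}
\mathbf v(\ga)&=(v^-_{i,\ga j},\,\ga^{-1}v^+_{i,\ga j}),
&\theta(\ga)&=|\ga|-\ell_{i,\ga j},\\
\mathbf v(\xi,\eta)&=(n_{D_i}(\xi),\,\iota\, n_{D_j}(\eta)),
&\theta(\xi,\eta)&=\beta_\xi(o,P_{D_i}\xi)+\beta_\eta(o,P_{D_j}\eta).
\end{align*}

\begin{lemm}\label{lem:cont}
The set $\Omega$ is open, the maps $\mathbf v$ and $\theta$ are continuous, and $\mathbf v$ is proper.
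\end{lemm}

\begin{proof}
All this is clear within $\bd X\times\bd X$, so we only need to consider sequences $\ga_n\to(\xi,\eta)$ in $\Ga$. When $\ga_n\in\Omega$, write the perpendicular from $D_i$ to $\ga_nD_j$ as $[p_n,\ga_nq_n]$.

Suppose that $(\xi,\eta)\in\Omega$. By the convergence property, $\ga_n\ov{D_j}$ shrinks to $\xi$ and $\ga_n^{-1}\ov{D_i}$ shrinks to $\eta$. Hence $\ga_n\in\Omega$ for large $n$, and $\ga_nq_n\to\xi$, $\ga_n^{-1}p_n\to\eta$. It follows that
\[
p_n=P_{D_i}(\ga_nq_n)\to P_{D_i}\xi,\qquad q_n=P_{D_j}(\ga_n^{-1}p_n)\to P_{D_j}\eta .
\]
Thus $\mathbf v(\ga_n)\to\mathbf v(\xi,\eta)$ and $\theta(\ga_n)=\beta_{\ga_no}(o,p_n)+\beta_{\ga_n^{-1}p_n}(o,q_n)\to\theta(\xi,\eta)$.

For properness, suppose instead that $\ga_n\in\Omega$ and that $\mathbf v(\ga_n)$ converges to some $(v,v')$. Then $(q_n)$ is bounded, so $\ga_nq_n\to\xi$ and $v_+=\xi$. As $v\in\partial^1_+D_i$, we have $\xi\notin\bd D_i$. Likewise $\eta\notin\bd D_j$, so $(\xi,\eta)\in\Omega$.
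\end{proof}

\begin{theo}\label{theo:up}
As $t\to+\infty$, weak-star on $T^1X\times T^1X$,
\[
\delta\,\|\mBM\|\,e^{-\delta t}\sum_{\ga\in\Ga\cap\Omega,\ \ell_{i,\ga j}\le t}
\Delta_{v^-_{i,\ga j}}\otimes\Delta_{\ga^{-1}v^+_{i,\ga j}}
\;\longrightarrow\;\wt\sigma^+_{D_i}\otimes\wt\sigma^-_{D_j}.
\]
\end{theo}

\begin{proof}
Restrict the measures of Proposition \ref{prop:orbit} to the open set $\Omega\times\RR$, and push them forward by the continuous proper map $(\omega,s)\mapsto(\mathbf v(\omega),s-\theta(\omega))$. The translation in $s$ multiplies $e^{\delta s}ds$ by $e^{\delta\theta(\xi,\eta)}$, which is the product of the two skinning densities. Hence, for nonnegative $\phi\in C_c(T^1X\times T^1X)$, we have weak-star on $\RR$
\[
\tau_t=\|\mBM\|\,e^{-\delta t}\sum_{\ga\in\Ga\cap\Omega}\phi(\mathbf v(\ga))\,\Delta_{\ell_{i,\ga j}-t}
\;\longrightarrow\;(\wt\sigma^+_{D_i}\otimes\wt\sigma^-_{D_j})(\phi)\;e^{\delta s}ds .
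\]
In particular the masses of each interval $[-T,0]$ converge. As $\theta$ is bounded on the compact support of $\phi\circ\mathbf v$, the bound \eqref{eq:sullivan} gives $\tau_t((-\infty,-T])=\mathrm O(e^{-\delta T})$ uniformly in $t$. So $\tau_t((-\infty,0])$ tends to $\frac1\delta(\wt\sigma^+_{D_i}\otimes\wt\sigma^-_{D_j})(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:equid}]
By local finiteness, Theorem \ref{theo:up} may be summed over $(i,j)\in I^-\times I^+$; the result is \cite[Thm.~8]{PP}. Every function in $C_c(T^1M\times T^1M)$ is the sum $\Phi$ of the $(\Ga\times\Ga)$-translates of some $\phi\in C_c(T^1X\times T^1X)$. By the definitions of the multiplicities and of the induced measures, the two sides of the summed statement, evaluated on $\phi$, are $\lambda_t(\Phi)$ and $(\sigma^+_{D^-}\otimes\sigma^-_{D^+})(\Phi)$.
\end{proof}

\section{Counting common perpendiculars}

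If $D^-$ and $D^+$ both have compact boundary, then \eqref{eq:count} is immediate from Theorem \ref{theo:equid}. In general we have to prevent a loss of mass at infinity.

\subsection{Perpendiculars meeting a bounded set}

Write $d_i=d(o,D_i)$ and $S_i=S_{D_i}$, and let $R$ be as in Lemma \ref{lem:shadow}.

\begin{lemm}\label{lem:vitali}
If the skinning measure of $D^\pm$ is finite, there is a subset $J^\pm\subset I^\pm$ with $\sum_{k\in J^\pm}e^{-\delta d_k}<+\infty$ such that every $i\in I^\pm$ can be written
\begin{equation}\label{eq:factor}
i=\ga k\qquad\text{with}\quad k\in J^\pm,\quad\ga\in\Ga,\quad|\ga|+d_k\le d_i+2R .
\end{equation}
\end{lemm}

\begin{proof}
We drop the signs $\pm$. By local finiteness, $I$ can be listed in order of nondecreasing $d_i$. Going through the list, put $i$ in $J$ unless \eqref{eq:factor} holds with some $k$ already put in $J$. Then \eqref{eq:factor} holds for every $i$.

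Fix $i$ and $v\in\partial^1_+D_i$, and consider the pairs $(\ga,k)\in\Ga\times J$ with $\ga k=i$ and $v\in\ga S_k$. Let $(\ga,k)$ and $(\ga',k')$ be two of them, with $k'$ listed no later than $k$. The points $\ga o$ and $\ga'o$ are within $R$ of $v(d_k)$ and $v(d_{k'})$, so
\[
k=\ga^{-1}\ga'k'\qquad\text{and}\qquad|\ga^{-1}\ga'|\le d_k-d_{k'}+2R .
\]
Since $k$ was put in $J$, this forces $k'=k$, and then $|\ga^{-1}\ga'|\le2R$. There are thus at most $N=\card\{\ga:|\ga|\le2R\}$ such pairs.

Take a Borel function $\chi\ge0$ on $T^1X$ with $\sum_\ga\chi\circ\ga=1$. Then
\[
\sum_{k\in J}\wt\sigma^+_{D_k}(S_k)
=\sum_{k\in J}\sum_{\ga\in\Ga}\int_{\ga S_k}\chi\,d\wt\sigma^+_{D_{\ga k}}
\le N\sum_{i\in I}\int\chi\,d\wt\sigma^+_{D_i}
=N\,\|\sigma^+_D\|<+\infty ,
\]
the inner and outer skinning measures having the same mass. Lemma \ref{lem:shadow} applies to all but finitely many $D_k$, and gives the result.
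\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:count} (i)]
Let $\lambda^U_t$ be the part of $\lambda_t$ that comes from the perpendiculars meeting $U$. We show that $\lambda^U_t$ converges narrowly to $\sigma^+_{D^-}\otimes\sigma^-_{D^+}$. The claim follows by taking total masses.

\step{Step 1: Weak-star convergence.}
Let $Q\subset T^1M$ be compact, and let $Q_T$ be the compact set of vectors in $Q$ whose geodesic avoids $U$ during $[0,T]$. Only finitely many perpendiculars with both endvectors in $Q$ have length at most $T$. The longer ones that avoid $U$ start in $Q_T$. By Theorem \ref{theo:equid},
\[
\limsup_{t\to+\infty}\,(\lambda_t-\lambda_t^U)(Q\times Q)\le\sigma^+_{D^-}(Q_T)\;\sigma^-_{D^+}(Q).
\]
The right side tends to $0$ as $T\to+\infty$, by \eqref{eq:rec}. So $\lambda_t^U$ has the same weak-star limit as $\lambda_t$.

\step{Step 2: Tightness.}
Choose $r$ such that the image of $B(o,r)$ contains $U$. Represent each perpendicular meeting $U$ by a pair $(i,j)$ whose perpendicular $[p,q]$ contains a point $x\in B(o,r)$. Then $d_i+d_j\le\ell_{i,j}+2r$. Write $i=\ga_1k$ and $j=\ga_2l$ as in \eqref{eq:factor}, and call $(k,l)\in J^-\times J^+$ the \emph{type} of the perpendicular.

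The orbit of $(i,j)$ is that of $(k,\ga_1^{-1}\ga_2l)$, and
\[
|\ga_1^{-1}\ga_2|\le\ell_{i,j}-d_k-d_l+2r+4R .
\]
By \eqref{eq:sullivan}, the perpendiculars of type $(k,l)$ contribute at most $C'e^{-\delta d_k}e^{-\delta d_l}$ to the mass of $\lambda^U_t$, with $C'$ independent of $k,l,t$. These bounds are summable over $J^-\times J^+$.

It remains to see that the perpendiculars of a given type have their endpoints in a compact subset of $M$. The point $y=\ga_1P_{D_k}o$ lies in $D_i$, and
\[
d(x,y)\le r+|\ga_1|+d_k\le r+d_i+2R\le d(x,p)+2r+2R .
\]
As $p=P_{D_i}x$, Inequality \eqref{eq:pyth} gives $d(p,y)\le2r+2R+2$. So $p$ is within $d_k+2r+2R+2$ of $\Ga o$. The same argument applies to $q$.
\end{proof}

\subsection{Compact boundaries and geometrically finite groups}

\begin{proof}[Proof of Theorem \ref{theo:count} (ii)]
It suffices to find a compact subset of $M$ that meets every common perpendicular, and to choose $U$ containing it. If $D^-$ or $D^+$ has compact boundary, this boundary will do.

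Suppose that $\Ga$ is geometrically finite and has finitely many orbits in $I^-\sqcup I^+$. Let $Y'$ be a closed metric neighbourhood of the convex hull of the limit set, large enough to meet every $D_i$, and let $Y$ be the closed $2$-neighbourhood of $Y'$. By geometric finiteness \cite{Bow}, there is an invariant locally finite family of disjoint closed horoballs such that $\Ga$ acts cocompactly on the complement $Y_0$ of their interiors in $Y$. This stays true when all the horoballs are shrunk by the same amount.

Let $E_i$ be the set of points of $Y$ within distance $5$ of $D_i$. These sets are nonempty, closed and convex, and form a locally finite family. Shrink the horoballs so that none of them contains an $E_i$. If $E_i$ meets a horoball $H$, then it meets $\partial H$, at a point of $Y_0$. So there are finitely many orbits of such pairs $(i,H)$. The set $E_i\cap H$ is bounded unless the centre of $H$ lies in $\bd D_i$. After shrinking once more, $E_i$ therefore meets only horoballs centred in $\bd D_i$.

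Now let $[p,q]$ be the common perpendicular of a pair $(i,j)$. Since $\bd D_i\cap\bd D_j=\emptyset$, no horoball meets both $E_i$ and $E_j$. Hence every connected subset of $Y$ meeting both also meets $Y_0$. Pick $x\in D_i\cap Y'$ and $y\in D_j\cap Y'$, and consider the quadrilateral $x,p,q,y$.

If $\ell_{i,j}>6$, the points of $[p,q]$ at distance at least $3$ from $p$ and $q$ are at distance at least $3$ from $D_i\cup D_j$, hence within $2$ of $[x,y]$. They form a segment in $Y$ from $E_i$ to $E_j$, so $[p,q]$ meets $Y_0$.

If $\ell_{i,j}\le6$, then $[x,y]\subset E_i\cup E_j$. So $E_i\cap E_j$ contains a point, which lies in $Y_0$. By local finiteness there are finitely many orbits of such pairs $(i,j)$. Adding finitely many points to $\Ga\backslash Y_0$ gives the required compact set.
\end{proof}

The number of components matters here. Let $\Ga$ be a convex-cocompact Fuchsian group, let $\xi$ be a boundary point outside its limit set, and let $x_n$ be the point of $[o,\xi)$ at distance $n$ from $o$. By \eqref{eq:gromov}, $\|\mu_{x_n}\|=\mathrm O(e^{-\delta n})$. The orbits of the points $x_n$ thus form a locally finite family with finite skinning measure and infinitely many common perpendiculars of length $1$.

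\section{A geodesic line with infinitely many short perpendiculars}

Two discrete groups $G,H$ are in \emph{Schottky position} if there are disjoint compact sets $K_G,K_H\subset\ov X$ such that the nontrivial elements of $G$ map $\ov X-K_G$ into $K_G$, and likewise for $H$. They then generate their free product. We use the following results, in which $\delta_G$ is the critical exponent of $G$.

\begin{itemize}
\item[(a)] If $H$ is a convex-cocompact subgroup of a discrete group $\Ga$, with a smaller limit set, then $\delta_\Ga>\delta_H$. This is \cite[Prop.~2]{DOP}, since $H$ is divergent \cite{Sul}.
\item[(b)] If $G,H$ are in Schottky position and $\delta_{G*H}>\max\{\delta_G,\delta_H\}$, then $G*H$ has finite Bowen-Margulis measure. This is due to Peign\'e \cite{Pei}; see also \cite[\S7.3.2]{ST1}.
\item[(c)] On a surface, a finite Bowen-Margulis measure is mixing \cite{Bab,Dal}.
\end{itemize}

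\begin{proof}[Proof of Proposition \ref{prop:example}]
Let $X$ be the upper halfplane, $L$ the imaginary axis, and $o\in L$. Write $B[x,y]$ for the closed halfdisc with diameter $[x,y]\subset\RR$.

\step{Step 1: The surface.}
Let $h(z)=6z$, and let $a\in{\rm PSL}_2(\RR)$ map the exterior of $B[2,3]$ onto the interior of $B[4,5]$. Then $\Sigma=\langle a,h\rangle$ is a convex-cocompact Schottky group. Let $G$ be its subgroup generated by the elements $a_n=h^nah^{-n}$, $n\in\ZZ$. By ping-pong, the nontrivial elements of $G$ map the complement of
\[
W=\bigcup_{n\in\ZZ}h^n\big(B[2,3]\cup B[4,5]\big)
\]
into $W$. Let $H$ be a conjugate of $\Sigma$ whose four Schottky halfplanes are halfdiscs with diameters in the open interval $(-2,-1)$, and put $B=B[-2,-1]$. Then $G$ and $H$ are in Schottky position, for the closures of $\{\operatorname{Re}z\ge0\}$ and $B$.

The group $\Ga=G*H$ is free, and its nontrivial elements map the complement of $W\cup B$ into $W\cup B$. As $d(L,W\cup B)>0$, the lines $\ga L$ for $\ga\in\Ga$ are uniformly separated. So $\Ga$ is discrete, $L$ has trivial stabiliser, and its image $D$ in $M=\Ga\backslash X$ is a properly embedded geodesic line. By (a), $\delta>\delta_H=\delta_\Sigma\ge\delta_G$. By (b) and (c), $\mBM$ is finite and mixing.

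\step{Step 2: The perpendiculars.}
The pairs $(L,a_nL)=h^n(L,aL)$ have common perpendiculars, all of the same length. They are pairwise inequivalent under $\Ga$, since the stabiliser of $L$ is trivial. With $D^-=D^+=D$, we get $\N(t)=+\infty$ for $t\ge d(L,aL)$.

\step{Step 3: The skinning measure.}
It is nonzero because the limit set is not contained in $\bd L$. Let $V\subset B$ be a small open metric neighbourhood of the convex hull of the limit set of $H$. It is $H$-invariant, so $\Ga V\subset GB$ by ping-pong. By \eqref{eq:rec}, for almost every $\xi$, the ray from $o$ to $\xi$ enters a halfplane $gB$ with $g\in G$, and then $\xi\in g[-2,-1]$. By equivariance,
\[
\|\sigma^\pm_D\|=\|\wt\sigma^+_L\|
\le\sum_{g\in G}\int_{[-2,-1]}e^{-\delta\beta_\xi(P_{g^{-1}L}\xi,\,o)}\,d\mu(\xi)
\le C''\sum_{g\in G}e^{-\delta\,d(go,L)} .
\]
The last inequality follows from \eqref{eq:gromov}, because $g^{-1}L\subset\{\operatorname{Re}z\ge0\}$ and $(\xi|z)$ is bounded for $\xi\in[-2,-1]$ and $\operatorname{Re}z\ge0$.

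For each $g\in G$, choose $n\in\ZZ$ with $|h^ng|\le d(go,L)+\log6$. The resulting elements $h^ng$ of $\Sigma$ are distinct, since $G\cap\langle h\rangle$ is trivial. The last sum is therefore at most $6^\delta\sum_{\ga\in\Sigma}e^{-\delta|\ga|}$, which is finite as $\delta>\delta_\Sigma$.
\end{proof}

The example does not affect the weak-star statements of \cite{PP}. The difficulty arises where the proof of \cite[Thm.~8]{PP} allows subsets of the normal bundles that are not relatively compact. Mixing is then applied to functions only known to be integrable, and the short perpendiculars are absorbed in a constant that may be infinite.

\end{document}
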